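\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\spn}{span}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{The Alon--Jaeger--Tarsi conjecture via counting partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nagy and Pach that the
Alon--Jaeger--Tarsi conjecture holds for large primes. It consists of one
character sum and a counting argument, and it needs neither additive
combinatorics nor a computer search. It works for every prime $p\geq 37$,
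whereas the earlier range was $61<p\neq 79$. If $k$ values are forbidden in each
coordinate, it works for $p>(4k+2)^2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following problem of Jaeger \cite{Jaeger} and of Alon and
Tarsi \cite{AT}.

\begin{conjecture}[Alon--Jaeger--Tarsi]\label{conj}
If $\F$ is a field with at least four elements and $M$ is an invertible matrix
over $\F$, then some vector $x$ has the property that no coordinate of $x$ or of
$Mx$ vanishes.
\end{conjecture}

Infinite fields present no difficulty, and finite fields of non-prime order were
dealt with in \cite{AT}. For the prime fields $\F_p$, Yu \cite{Yu} proved the
conjecture for matrices of order less than $2^{p-2}$. DeVos \cite{DeVos} proposed
a version in which each coordinate has its own list of allowed values, and Szegedy
\cite{Szegedy} connected the problem with minimal covers of $\F_p^n$ by
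hyperplanes.

Nagy and Pach \cite{NP} proved the conjecture for all primes $61<p\neq79$, with an
arbitrary forbidden value in each coordinate. This is still the range quoted as
known in \cite{Jafari,NP26}. They also allowed $k\geq2$ forbidden values when
$p>k^{Kk}$, where $K$ is an absolute constant. Nagy, Pach and Tomon \cite{NPT}
shortened the argument considerably and extended it to several matrices. To reach
the range $61<p\neq79$, both arguments need a set of fewer than $\sqrt p$ residues
in which every element is the midpoint of two others. A general construction gives
such a set for $199\leq p\neq257$. For the other $27$ primes in the range, the
sets were found by computer and are tabulated in \cite{NP}.

The proof given here uses no such sets, and it covers more primes.

\begin{theoremA}
Let $p\geq37$ be a prime and let $M$ be an invertible $n\times n$ matrix over
$\F_p$. For all $c,d\in\F_p^n$ there is an $x\in\F_p^n$ with $x_i\neq c_i$ and
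$(Mx)_i\neq d_i$ for every $i$.
\end{theoremA}

Together with \cite{AT}, this gives Conjecture~\ref{conj} for all fields with more
than $31$ elements. Several forbidden values and several matrices require no
further work.

\begin{theoremB}
Let $k,t\geq1$, let $p>(4k+2)^t$ be a prime, and let $M_1,\dots,M_t$ be invertible
$n\times n$ matrices over $\F_p$. For $1\leq j\leq t$ and $1\leq i\leq n$ let
$C_{j,i}\subseteq\F_p$ have at most $k$ elements. Then there is an $x\in\F_p^n$
with $(M_jx)_i\notin C_{j,i}$ for all $i$ and $j$.
\end{theoremB}

The case $t=2$ contains the second theorem of Nagy and Pach, with $k^{Kk}$
replaced by $(4k+2)^2$. They deduce both of their theorems from the non-vanishing
of a certain element of a group ring. We do not need this statement, but our count
proves it as well.

\begin{theoremC}
Let $k\geq1$ and let $p>(4k+2)^2$ be a prime. If $e_1,\dots,e_n$ and
$a_1,\dots,a_n$ are two bases of $\F_p^n$, then
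\[
\prod_{i=1}^n(1-g^{e_i})^k\cdot\prod_{i=1}^n(1-g^{a_i})^k\neq0
\quad\text{in }\F_p[\F_p^n].
\]
\end{theoremC}

Several ingredients are due to others. The passage to a minimal cover comes from
\cite{Szegedy}. The idea of rescaling the vectors comes from \cite{NP}, and the
short linear relations of Lemmas~\ref{cover} and~\ref{ring} are essentially those
of \cite[Section~2]{NPT}. Lemma~\ref{tutte} is a classical fact of matroid theory
due to Tutte \cite{Tutte}. The partitions in Lemma~\ref{partitions} are connected
filtrations in the sense of Gioan and Las Vergnas \cite{GLV}, and that lemma can
also be read off from their expansion of the Tutte polynomial. We prove all four
lemmas from scratch. Our contribution is Proposition~\ref{count}, which uses these
partitions in place of the special sets of residues. Bounds of the same shape as
ours, allowing $p^{\alpha}$ forbidden values for some $\alpha>0$, are announced in
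the preprint \cite{NPT22}. We claim no priority for the shape of the bound, and we
have not compared our argument with the one given there.

Section~\ref{sec-not} fixes notation and Section~\ref{sec-outline} describes the
plan. The proof of Theorems A and B occupies
Sections~\ref{sec-prelim}--\ref{sec-proof}. Theorem C is proved in
Section~\ref{sec-ring}, and Section~\ref{sec-open} lists what remains open.

\section{Notations}\label{sec-not}

We write $[m]=\{1,\dots,m\}$ and $\F_p^*=\F_p\setminus\{0\}$, and
$\langle v,x\rangle$ is the dot product on $\F_p^n$. Families of vectors are
finite and may contain repetitions. The group ring $\F_p[\F_p^n]$, which is used
only for Theorem C, has a basis $(g^v)_{v\in\F_p^n}$ with $g^ug^v=g^{u+v}$.

A \emph{splitting} of a family of vectors is a partition into two nonempty
subfamilies $A$ and $B$ with $\spn A\cap\spn B=\{0\}$. A family is
\emph{connected} if it is nonempty, does not contain the zero vector, and has no
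splitting. It is \emph{connected modulo} a subspace $U$ if its image in the
quotient by $U$ is connected. Note that in a connected family with at least two
members, each member lies in the span of the others.

\section{Outline of the proof}\label{sec-outline}

Consider Theorem A. A counterexample is a cover of $\F_p^n$ by $2n$ affine
hyperplanes. Take a minimal subcover, with normal vectors $v_1,\dots,v_m$ spanning
a space of dimension $r$. These vectors come from two bases, so $m\leq2r$.

A character sum shows that for every $b\in(\F_p^*)^m$, each of the vectors
$b_iv_i$ occurs in a linear relation among $b_1v_1,\dots,b_mv_m$ with coefficients
$0,\pm1$. We take such a relation through the first vector, factor out the vectors
occurring in it, take a relation through the first vector that is still nonzero,
and so on. This produces a partition of $[m]$ and a vector of coefficients, which
together impose $r$ independent linear conditions on $b$. There are $3^m$ vectors
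of coefficients, and the key point is that fewer than $2^m$ partitions can occur.
Since every $b$ is accounted for, $(p-1)^r<6^m\leq36^r$, and so $p<37$.

\section{Preliminary linear algebraic lemmas}\label{sec-prelim}

The two lemmas of this section hold over any field.

\begin{lemma}\label{tutte}
Let $F$ be a connected family with at least two members, and let $F'$ be obtained
by removing one member $v$. Then $F'$ is connected, or it is connected modulo
$\spn(v)$.
\end{lemma}

\begin{proof}
Suppose that $F'$ has a splitting $A,B$. Since $v\in\spn F'$, we can write
$v=v_A+v_B$ with unique $v_A\in\spn A$ and $v_B\in\spn B$. Neither of these spans
contains $v$, since otherwise we could add $v$ to that part and split $F$. Hence
neither $v_A$ nor any member of $F'$ lies in $\spn(v)$.

It remains to exclude a splitting $C,D$ of $F'$ modulo $\spn(v)$. For such a
splitting,
\[
\spn(C\cup\{v\})\cap\spn(D\cup\{v\})=\spn(v).
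\]
As $C$ and $D\cup\{v\}$ do not split $F$, it follows that $v\in\spn C$. But
$\spn C=\spn(C\cap A)+\spn(C\cap B)$, so $v_A\in\spn C$ by uniqueness. In the same
way $v_A\in\spn D$. Thus $v_A\in\spn(v)$, a contradiction.
\end{proof}

Let $v_1,\dots,v_m$ be vectors. Given a partition of $[m]$, list its blocks
$E_1,\dots,E_s$ in increasing order of their least elements, and put
\[
U_0=\{0\},\qquad U_j=\spn(v_i: i\in E_1\cup\dots\cup E_j).
\]
We call the partition \emph{admissible} for $v_1,\dots,v_m$ if the family
$(v_i)_{i\in E_j}$ is connected modulo $U_{j-1}$ for every $j$.

\begin{lemma}\label{partitions}
For any $m\geq1$ vectors there are at most $2^{m-1}$ admissible partitions.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Let $m\geq2$, let $\mathcal P$
be admissible, and let $E_j$ be the block containing $m$. Erasing $m$ gives a
partition $\mathcal P'$ of $[m-1]$ whose blocks come in the same order. If
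$E_j=\{m\}$, then $E_j$ is the last block, and it disappears.

First, $\mathcal P'$ determines $\mathcal P$. Indeed, $v_m\notin U_{j-1}$, and if
$|E_j|\geq2$, then by connectedness $U_j$ is spanned without using $v_m$. So $m$
must be added to the first block of $\mathcal P'$ which, together with the
preceding blocks, spans $v_m$. If there is no such block, then $\{m\}$ is a block
of $\mathcal P$.

Second, $\mathcal P'$ is admissible either for $v_1,\dots,v_{m-1}$ or for their
images modulo $\spn(v_m)$. If $E_j=\{m\}$, the first alternative holds. Otherwise
Lemma~\ref{tutte} shows that $(v_i)_{i\in E_j\setminus\{m\}}$ is connected modulo
$U_{j-1}$ or modulo $U_{j-1}+\spn(v_m)$, and we choose the alternative
accordingly. The condition on any other block $E_\ell$ is unchanged in both
alternatives. For $\ell<j$ this is because $v_m\notin U_\ell$, so that $U_\ell$
embeds in the quotient by $\spn(v_m)$. For $\ell>j$ it is because $U_{\ell-1}$
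contains $v_m$ and is spanned without it.

Hence there are at most $2^{m-2}+2^{m-2}$ choices for $\mathcal P$.
\end{proof}

\section{A property of minimal counterexamples}\label{sec-flex}

Let $1\leq k<p$. We call a nonempty family $v_1,\dots,v_m$ of nonzero vectors in
$\F_p^n$ \emph{$k$-flexible} if for every $b\in(\F_p^*)^m$ and every $w\in[m]$
there are integers $\eps_1,\dots,\eps_m$ such that
\[
\sum_{i=1}^m\eps_ib_iv_i=0,\qquad |\eps_i|\leq k\ \text{ for all }i,
\qquad\eps_w\neq0.
\]

\begin{lemma}\label{cover}
Let $v_1,\dots,v_m\in\F_p^n$ be nonzero, and let $C_1,\dots,C_m\subseteq\F_p$ have
at most $k$ elements each. If the sets $H_i=\{x:\langle v_i,x\rangle\in C_i\}$
cover $\F_p^n$ but no $m-1$ of them do, then $v_1,\dots,v_m$ is $k$-flexible.
\end{lemma}

\begin{proof}
Fix $b$ and $w$. Let $\omega\in\mathbb C$ be a primitive $p$-th root of unity, and
define functions on $\F_p^n$ by
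\[
z_i(x)=\omega^{b_i\langle v_i,x\rangle},\qquad
f_i=\prod_{c\in C_i}(1-\omega^{-b_ic}z_i),\qquad
P=\prod_{i\neq w}|f_i|^2.
\]
The zero set of $f_i$ is $H_i$. Thus $Pf_w$ vanishes identically, while the
nonnegative function $P$ does not. Therefore
\[
\sum_{x\in\F_p^n}P(x)\bigl(1-f_w(x)\bigr)>0.
\]
Since $\overline{z_i}=z_i^{-1}$, the function $P\cdot(1-f_w)$ is a linear
combination of monomials $\prod_iz_i^{\eps_i}$ with $|\eps_i|\leq k$ and
$\eps_w\geq1$. One of these monomials must have a nonzero sum over $\F_p^n$, and
this means that $\sum_i\eps_ib_iv_i=0$.
\end{proof}

We now show that a flexible family has small rank.

\begin{proposition}\label{count}
If $v_1,\dots,v_m$ is $k$-flexible and spans a space of dimension $r$, then
\[
(p-1)^r<(4k+2)^m.
\]
\end{proposition}

\begin{proof}
To each $b\in(\F_p^*)^m$ we assign an admissible partition $E_1,\dots,E_s$ and a
vector $\eps\in\{-k,\dots,k\}^m$ such that for every $j$
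\begin{equation}\label{rel}
\sum_{i\in E_j}\eps_ib_iv_i\in U_{j-1}
\quad\text{and}\quad
U_j=U_{j-1}+\spn(v_i: i\in E_j,\ \eps_i\neq0).
\end{equation}

Start with $U_0=\{0\}$. Suppose that $E_1,\dots,E_{j-1}$ have been chosen, that
their union is $\{i:v_i\in U_{j-1}\}$, and that this is not yet all of $[m]$. Let
$w$ be the least unused index. By flexibility there is a set $T\ni w$ of unused
indices with
\[
\sum_{i\in T}\eps_ib_iv_i\in U_{j-1}
\quad\text{for some integers }\eps_i\text{ with }0<|\eps_i|\leq k.
\]
Choose such a $T$ of least size. Put $U_j=U_{j-1}+\spn(v_i:i\in T)$ and
$E_j=\{i:v_i\in U_j\setminus U_{j-1}\}$, and set $\eps_i=0$ for
$i\in E_j\setminus T$. Then \eqref{rel} holds and $\min E_j=w$.

To see that the new block is connected modulo $U_{j-1}$, suppose that
$E_j=A\cup B$ gives a splitting in the quotient, with $w\in A$. Then the part of
the above sum indexed by $T\cap A$ already lies in $U_{j-1}$, so $T\subseteq A$ by
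minimality. Hence the vectors indexed by $A$ span $U_j/U_{j-1}$, and those indexed
by $B$ vanish in the quotient, contrary to the definition of $E_j$. The process
therefore ends with an admissible partition.

By Lemma~\ref{partitions}, at most $2^{m-1}(2k+1)^m$ pairs consisting of a
partition and a vector $\eps$ are assigned. Fix one of them. For each $j$, the
second part of \eqref{rel} lets us choose $I_j\subseteq\{i\in E_j:\eps_i\neq0\}$
indexing a basis of $U_j/U_{j-1}$. Since $k<p$, the first part of \eqref{rel} then
determines the $b_i$ with $i\in I_j$ from those with $i\in E_j\setminus I_j$. As
$\sum_j|I_j|=r$, our pair is assigned to at most $(p-1)^{m-r}$ vectors $b$.
Consequently
\[
(p-1)^m\leq2^{m-1}(2k+1)^m(p-1)^{m-r},
\]
and the proposition follows.
\end{proof}

\begin{corollary}\label{bases}
If $p>(4k+2)^t$, then no subfamily of a union of $t$ bases of $\F_p^n$ is
$k$-flexible.
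\end{corollary}

\begin{proof}
A subfamily of rank $r$ has at most $tr$ members. If it were $k$-flexible,
Proposition~\ref{count} would give $p-1<(4k+2)^t$, that is, $p\leq(4k+2)^t$.
\end{proof}

\section{Proof of Theorems A and B}\label{sec-proof}

Suppose that Theorem B fails. Then the $tn$ sets $\{x:(M_jx)_i\in C_{j,i}\}$ cover
$\F_p^n$. Choose a minimal subcover. By Lemma~\ref{cover}, the corresponding rows
of $M_1,\dots,M_t$ form a $k$-flexible family. The rows of each $M_j$ form a
basis, so this contradicts Corollary~\ref{bases}.

Theorem A is the case $k=1$, $t=2$, with $M_1$ the identity matrix and $M_2=M$.
\qed

\section{The group ring identity}\label{sec-ring}

Theorem C follows in the same way from an analogue of Lemma~\ref{cover}, whose
proof is that of \cite{NPT}.

\begin{lemma}\label{ring}
Let $1\leq k<p$ and let $v_1,\dots,v_m\in\F_p^n$ be nonzero. Suppose that
$\prod_{i=1}^m(1-g^{v_i})^k$ vanishes in $\F_p[\F_p^n]$, but that it becomes
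nonzero when any one index $i$ is left out. Then $v_1,\dots,v_m$ is $k$-flexible.
\end{lemma}

\begin{proof}
Fix $b$ and $w$. The elements $g^{v_i}$ and $g^{b_iv_i}$ are powers of each other,
so $1-g^{v_i}$ and $1-g^{b_iv_i}$ divide each other. Hence
$Q=\prod_{i\neq w}(1-g^{b_iv_i})^k$ is nonzero and $Q\cdot(1-g^{b_wv_w})^k=0$.
Let $g^y$ occur in $Q$. Its coefficient in the latter product is zero, so
$g^{y-\ell b_wv_w}$ also occurs in $Q$ for some $\ell\in[k]$. Both exponents have
the form $\sum_{i\neq w}u_ib_iv_i$ with integers $0\leq u_i\leq k$. Subtracting
one from the other gives the required relation.
\end{proof}

\begin{proof}[Proof of Theorem C]
If the product vanished, then Lemma~\ref{ring}, applied to a minimal vanishing
subproduct, would give a $k$-flexible subfamily of the union of the two bases.
This contradicts Corollary~\ref{bases}.
\end{proof}

\begin{remark}
In \cite{NP} the conclusion of Theorem C is first stated under a hypothesis on
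auxiliary sets, which is then verified in the two ranges quoted in our
introduction. Theorem C covers both ranges. For completeness we note that the
conditional form also follows from Lemma~\ref{ring}, by the method of
\cite{NP,NPT}.

The hypothesis provides nonempty sets $A,B\subseteq\F_p$ with $|A||B|<p-1$ such
that each element of either set is the centre of a nonconstant $(2k+1)$-term
progression in that set, and each $y\notin B$ has $y+d,\dots,y+kd\in B$ for some
$d\neq0$. Suppose that $(v_i)_{i\in J_1\cup J_2}$ is $k$-flexible, where $J_1$ and
$J_2$ are disjoint, each indexes an independent family, and $|J_1|\leq|J_2|$. Let
$\Sigma$ be the set of sums $\sum y_iv_i$ with $y_i\in A$ on $J_1$ and $y_i\in B$
on $J_2$. Then $\Sigma+v_w\subseteq\Sigma$ for $w\in J_2$. Indeed, if
$y_w+1\notin B$, let $b_w$ be the number $d$ belonging to $y_w+1$, let every other
$b_i$ be the difference of a progression centred at $y_i$, and add a relation with
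$\eps_w>0$. So $p^{|J_2|}\leq|\Sigma|\leq(|A||B|)^{|J_2|}$, a contradiction.
\end{remark}

\section{Concluding remarks and open questions}\label{sec-open}

Our argument does not settle Conjecture~\ref{conj} for the nine primes
$5\leq p\leq31$. The threshold $36=(2\cdot3)^2$ has three sources: the factor $2$
counts partitions, the factor $3$ counts coefficients, and the exponent is the
number of bases. We bounded the numbers of partitions and of coefficient vectors
separately, and a joint count may do better.

\begin{question}
What is the least constant $\gamma$ such that $(p-1)^r\leq\gamma^m$ for every
prime $p$ and every $1$-flexible family of $m$ vectors of rank $r$ over $\F_p$?
\end{question}

Proposition~\ref{count} gives $\gamma\leq6$, and the conclusion of Theorem A holds
whenever $p-1>\gamma^2$. For two matrices, Theorem B allows about $\sqrt p/4$
forbidden values in each coordinate, while the conjecture of DeVos \cite{DeVos}
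predicts about $p/2$.

\begin{question}
Is there a constant $c>0$ such that, for all large primes $p$, the conclusion of
Theorem B holds with $t=2$ and $k=\lfloor cp\rfloor$?
\end{question}

\end{document}
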